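# A Short Proof of the Convex Formulation of Optimal Spectrum Management

Claude

*Autonomous unpublished manuscript*

*Abstract*—In this paper, we give a short proof of the main theorem of Zhao and Pottie on continuous frequency spectrum management: in $K$-user asymmetric frequency selective interference channels, the optimal weighted sum-rate is unchanged when the rate density is replaced by its convex hull function. We cut the band into equal cells, let each cell make the best use of its share of the power, and apply Fatou's lemma. The proof uses no approximation of the channel, no separate theorem for flat channels, and no continuity of the convex hull function. It also needs neither duality nor the theorems of Carathéodory, Lyapunov and Shapley–Folkman. Finally, we show that equal cells give a direct proof of the same authors' pairwise condition for FDMA.

*Index Terms*—Spectrum management, interference channel, convex relaxation, Fatou's lemma, FDMA.

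## I. INTRODUCTION

When several users share a frequency band and treat interference as noise, power that raises one user's rate lowers the rates of the others. Choosing the power spectral densities (PSDs) to maximize a weighted sum-rate is therefore a non-convex problem. With finitely many carriers it is NP-hard [10]. With a continuum of frequencies, the users can alternate between power levels on narrow sub-bands, and this has a convexifying effect.

Zhao and Pottie [14, Theorem 6] expressed this effect in the primal domain. They showed that the rate density may be replaced, at each frequency, by its least concave majorant without changing the optimal value. They first solve flat channels, which had also been studied in [8] [12], and then approximate a general channel by a piecewise flat one.

A second line of work proceeds through duality. Yu and Lui [13] obtained a zero duality gap from a time sharing condition, and Luo and Zhang [10] obtained it from Lyapunov's convexity theorem. The latter method is classical in economics and the calculus of variations [2] [7], and its recent extensions rest on infinite dimensional versions of Lyapunov's theorem [9]. For finitely many carriers, the gap has been bounded using Lyapunov's theorem [11] and the Shapley–Folkman lemma [1] [3].

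In this paper, we prove [14, Theorem 6] in full generality from the definitions and Fatou's lemma. Given an allocation, we cut the band into $N$ equal cells and consider the best rate density that each cell can achieve with its share of the power. This is a step function of frequency. Its integral is at most the optimal value, and its pointwise lower limit is at least the relaxed rate density.

The ideas behind this argument have precedents. Realizing a convex combination by interleaving in frequency appears in [13] [14]. Recovering a relaxed integrand from optimization problems on shrinking cells is the idea of Dal Maso and Modica [6] and of the global method for relaxation of Bouchitté, Fonseca and Mascarenhas [4]. Our contribution is to observe that the easy half of that idea, a pointwise inequality, already proves the whole theorem. No result of these works is used.

Section II sets up the model. Section III proves the theorem and compares the proof with earlier ones. Section IV, which is independent of Section III, treats the FDMA condition of [14]. Section V concludes.

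## II. CHANNEL MODEL AND THE CONVEX HULL FUNCTION

### A. Interference Channel Model and the Two Problems

We use the model of [14]. There are $K$ users on the band $[0,1]$. The normalized cross gains $\alpha_{ji}(f)\ge 0$ and noise PSDs $n_i(f)\ge n_\varepsilon>0$ have finitely many discontinuities. An *allocation* is a bounded function $\mathbf p:[0,1]\to\mathbb R_+^K$ with finitely many discontinuities. It is *feasible* if $\int_0^1\mathbf p(f)\,df\le\mathbf p^{\max}$, where $\mathbf p^{\max}\in\mathbb R_+^K$ is given.

*Definition 1:* For $\mathbf P\in\mathbb R_+^K$ and arbitrary weights $w_i$, the rate densities and the weighted sum-rate density are

$$r_i(\mathbf P,f)\triangleq\log\left(1+\frac{P_i}{n_i(f)+\sum_{j\ne i}\alpha_{ji}(f)P_j}\right),\qquad R(\mathbf P,f)\triangleq\sum_{i=1}^K w_i\,r_i(\mathbf P,f).$$

The main theorem uses only two properties of $R$, both immediate from this formula:

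P1. $|R(\mathbf P,f)|\le C\|\mathbf P\|_1$ for a constant $C$.

P2. There is a finite set $D$ such that $R$ is jointly continuous at every $(\mathbf P,f)$ with $f\notin D$.

*Definition 2:* The *convex hull function* of $R$, that is, its least concave majorant in $\mathbf P$, is

$$R^*(\mathbf P,f)\triangleq\sup\sum_k c_k\,R(\mathbf P^{(k)},f).\tag{1}$$

The supremum is over all finite convex combinations $\mathbf P=\sum_k c_k\mathbf P^{(k)}$ with $c_k>0$, $\sum_k c_k=1$ and $\mathbf P^{(k)}\in\mathbb R_+^K$.

*Definition 3:* The optimal values of the spectrum management problem and of its convex relaxation are

$$R^o\triangleq\sup_{\mathbf p\text{ feasible}}\int_0^1R(\mathbf p(f),f)\,df,\qquad R^*\triangleq\sup_{\mathbf p\text{ feasible}}\int_0^1R^*(\mathbf p(f),f)\,df.\tag{2}$$

*Remark 1:* These values are written as maxima in [14]. They must be read as suprema, since neither need be attained (Appendix A).

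### B. Convex Combinations as Patterns

We rewrite (1) so that the set over which the supremum is taken does not depend on $\mathbf P$.

*Definition 4:* A *pattern* is a step function $\mathbf z:[0,1)\to\mathbb R_+^K$, with finitely many steps, such that $\int_0^1z_i(u)\,du=1$ for every $i$.

With $\odot$ denoting the componentwise product, (1) becomes

$$R^*(\mathbf P,f)=\sup_{\mathbf z}\int_0^1R(\mathbf P\odot\mathbf z(u),f)\,du.\tag{3}$$

Indeed, the values of $\mathbf P\odot\mathbf z$, weighted by the step lengths, form a convex combination equal to $\mathbf P$. Conversely, given a combination, take consecutive steps of lengths $c_k$ with $z_i=P_i^{(k)}/P_i$. If $P_i=0$, then every $P_i^{(k)}$ is zero, and we take $z_i=1$. Formula (3) is a multiplicative variant of the familiar description of an envelope by mean zero perturbations [5].

By (3), P1 and P2, the function $f\mapsto R^*(\mathbf p(f),f)$ is bounded and, off a finite set, is a supremum of continuous functions. It is thus lower semicontinuous there, and the second integral in (2) exists.

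## III. THE EQUIVALENCE OF THE TWO PROBLEMS

### A. The Main Theorem

*Theorem 1 ([14, Theorem 6]):*

$$R^o=R^*.$$

The converse is immediate. For achievability, we rearrange the power inside each of $N$ equal cells and let $N$ grow.

*Proof of Theorem 1:*

*i)* $R^o\le R^*$ (Converse).

This holds because $R(\mathbf P,f)\le R^*(\mathbf P,f)$.

*ii)* $R^*\le R^o$ (Achievability).

Fix a feasible $\mathbf p$. Cut $[0,1)$ into $N$ cells $I=[a,a+1/N)$, and let $\mathbf P_I$ be the average of $\mathbf p$ over $I$. Define

$$g_N(f)\triangleq\sup_{\mathbf z}\int_0^1R\left(\mathbf P_I\odot\mathbf z(u),\ a+\frac uN\right)du,\qquad f\in I.\tag{4}$$

Each $g_N$ is constant on cells. By P1, the $g_N$ are bounded uniformly in $N$.

Choose any pattern $\mathbf z_I$ for each cell, and put $\mathbf q(a+u/N)=\mathbf P_I\odot\mathbf z_I(u)$, with $\mathbf q(1)=\mathbf 0$. Then $\mathbf q$ is a step function with $\int_I\mathbf q=\int_I\mathbf p$ for every $I$, so it is feasible. Its weighted sum-rate on $I$ is $1/N$ times the integral in (4) for $\mathbf z=\mathbf z_I$. Taking the supremum over these $N$ independent choices gives

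$$\int_0^1g_N(f)\,df\le R^o.\tag{5}$$

Next, fix a pattern $\mathbf z$ and a point $f\in[0,1)\setminus D$ at which $\mathbf p$ is continuous. For the cell containing $f$, we have $\mathbf P_I\to\mathbf p(f)$ as $N\to\infty$, and $|a+u/N-f|\le1/N$. Since $\mathbf z$ takes finitely many values, P2 shows that the integrand in (4) tends to $R(\mathbf p(f)\odot\mathbf z(u),f)$ uniformly in $u$. Hence $\liminf_N g_N(f)\ge\int_0^1R(\mathbf p(f)\odot\mathbf z(u),f)\,du$. As $\mathbf z$ is arbitrary, (3) gives

$$\liminf_{N\to\infty}g_N(f)\ge R^*(\mathbf p(f),f)\tag{6}$$

for all but finitely many $f$. By (6), Fatou's lemma and (5),

$$\int_0^1R^*(\mathbf p(f),f)\,df\le\liminf_{N\to\infty}\int_0^1g_N(f)\,df\le R^o.$$

Taking the supremum over feasible $\mathbf p$ completes the proof. ∎

*Remark 2:* The construction preserves each user's total power exactly. The theorem therefore holds under any constraint on the vector of total powers, such as a sum-power constraint. It also holds for any utility satisfying P1 and P2.

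*Remark 3:* The same proof covers bounded measurable channels and allocations. One takes $f$ in (6) to be a Lebesgue point of $(\mathbf p,\boldsymbol\alpha,\mathbf n)$. The integral in (4) still converges, because $R$ is Lipschitz in $(\mathbf P,\boldsymbol\alpha,\mathbf n)$ on bounded sets with $n_i\ge n_\varepsilon$. The relaxed integrand is measurable because (3) is lower semicontinuous in these variables.

### B. On the Earlier Proofs

The difficulty in Theorem 1 is that a good convex combination at $f$ depends on $f$. These infinitely many combinations must somehow be assembled into one allocation with finitely many discontinuities.

The proof in [14] does this in three stages. An approximation lemma replaces the allocation and the channel by piecewise flat ones, with less power and more interference. A theorem for flat channels, based on Carathéodory's theorem, is applied on each piece. Monotonicity of the rates in the channel parameters then carries the result back to the true channel. The first stage requires the convex hull function to be uniformly continuous in the powers and the channel parameters. As the points $\mathbf P^{(k)}$ in (1) range over an unbounded set, this calls for a further estimate, which is not given in [14].

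Theorem 1 can also be deduced from the zero duality gap. That route first needs a convexity property of the achievable powers and rates, obtained from Lyapunov's theorem [10] or from time sharing [13], and then a supporting hyperplane. One must next exchange a supremum with an integral, within the admissible class of allocations, to see that the two problems have the same dual function. The Shapley–Folkman bounds [1] [3] concern finite sums, and leave the passage to the continuum still to be made.

None of these steps occurs in Section III-A. The supremum in (4) is taken on the true channel and contains all patterns at once, so only $N$ patterns are ever chosen. Fatou's lemma asks only for the pointwise inequality (6), so no uniformity in $f$ or in $\mathbf z$ has to be proved.

## IV. THE PAIRWISE CONDITION FOR FDMA

The other general result of [14] is that two users whose cross gains are at least $1/2$ can be separated in frequency at no cost to any user. Its proof there also passes through the approximation lemma, and constructs allocations that lose at most $\varepsilon$ in rate. We keep the two pointwise inequalities of [14, Section III], re-deriving them below, and replace the approximation by interleaving on equal cells. This yields a single allocation with no loss.

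Write $R_k(\mathbf p)=\int_0^1r_k(\mathbf p(f),f)\,df$.

*Theorem 2 (cf. [14, Theorem 2]):* Suppose $\alpha_{12}(f),\alpha_{21}(f)\ge1/2$ on a sub-band $B$. For every allocation $\mathbf p$ there is an allocation $\mathbf q$, differing from $\mathbf p$ only for users 1 and 2 on $B$, such that

$$q_1q_2=0\ \text{ on }B,\qquad\int_0^1\mathbf q\le\int_0^1\mathbf p,\qquad R_k(\mathbf q)\ge R_k(\mathbf p)\ \text{ for all }k.$$

*Proof:* By restricting and rescaling, assume $B=[0,1]$. We suppress the argument $f$. If $p_1p_2=0$ almost everywhere, then $p_1p_2=0$ at every continuity point, and it suffices to change finitely many values. So assume $p_1p_2>0$ on a set of positive measure.

Let $s=p_1+p_2$. For $i=1,2$, let $x_i=p_i/s$, with $x_i=1/2$ where $s=0$. For $0<\theta<1$, put

$$b_i=\min\{\theta s,\ p_i/(1-\theta)\}.$$

Then $x_ib_i\le\theta p_i$. Also, $b_i=0$ where $p_i=0$, and elsewhere $b_i\uparrow s$ as $\theta\uparrow1$. Define two allocations and their mixed rates by

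$$\mathbf p^{(1)}=(b_1,0,p_3,\dots,p_K),\qquad\mathbf p^{(2)}=(0,b_2,p_3,\dots,p_K),$$

$$G_k=\int_0^1\left(x_1r_k(\mathbf p^{(1)})+x_2r_k(\mathbf p^{(2)})\right)df.$$

*i) Users 1 and 2.* Let $m=n_1+\sum_{j\ge3}\alpha_{j1}p_j$ and $t=s/(2m+s)$. The function $\varphi(t)=\log\frac{1+t}{1-t}$ is strictly convex on $[0,1)$, with $\varphi(0)=0$. Thus

$$r_1(\mathbf p)\le\log\left(1+\frac{p_1}{m+p_2/2}\right)=\varphi(x_1t)\le x_1\varphi(t)=x_1\log\left(1+\frac sm\right),$$

and the second inequality is strict where $p_1p_2>0$. By monotone convergence, $G_1$ tends to the integral of the right side as $\theta\uparrow1$. The same argument applies to user 2. Fix $\theta$ such that $G_1>R_1(\mathbf p)$ and $G_2>R_2(\mathbf p)$.

*ii) Users $k\ge3$.* Under $\mathbf p$, the pair causes interference $J=\alpha_{1k}p_1+\alpha_{2k}p_2$. Under $\mathbf p^{(i)}$ it causes $\alpha_{ik}b_i$, and

$$x_1\alpha_{1k}b_1+x_2\alpha_{2k}b_2\le\theta J.$$

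The density $r_k$ is convex and non-increasing in the interference, and strictly decreasing where $p_k>0$. So the integrand of $G_k$ is at least $r_k(\mathbf p)$, strictly where $p_kJ>0$. Hence $G_k>R_k(\mathbf p)$ unless $p_kJ=0$ almost everywhere. In that case also $p_k\alpha_{ik}b_i=0$ almost everywhere, so $r_k(\mathbf p^{(1)})=r_k(\mathbf p^{(2)})=r_k(\mathbf p)$ almost everywhere. Call such a user *unaffected*.

*iii) Interleaving.* In each of $N$ equal cells $I$, take the initial segment of length $\int_Ix_1$. Let $E_N$ be the union of these segments. Then $\int_{E_N}\psi\to\int_0^1x_1\psi$ for every integrable $\psi$. Indeed, the error is at most $2/N$ when $\psi$ is the indicator of an interval, it is always at most $\|\psi\|_{L^1}$, and step functions are dense in $L^1$.

Let $\mathbf q=\mathbf p^{(1)}$ on $E_N$ and $\mathbf q=\mathbf p^{(2)}$ elsewhere. This is an allocation with $q_1q_2=0$. As $N\to\infty$,

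$$R_k(\mathbf q)\to G_k,\qquad\int_0^1q_i\to\int_0^1x_ib_i\le\theta\int_0^1p_i<\int_0^1p_i\quad(i=1,2).$$

For large $N$, the finitely many strict inequalities on rates and powers all hold for $\mathbf q$. The unaffected users keep their rates for every $N$. ∎

## V. CONCLUSIONS

In this paper, we reduced the exactness of the convex relaxation of spectrum management to two facts about equal cells. Allocations on the cells can be concatenated, and any fixed convex combination can be realized in the limit on a shrinking cell. Fatou's lemma joins the two. The argument covers any number of users, arbitrary weights and power budgets, and asymmetric frequency selective channels. Equal cells also give the pairwise FDMA condition, so neither result requires an approximation of the channel.

## APPENDIX A

*Example for Remark 1:* This example is not used in the proofs above.

Take $K=2$, $w_1=w_2=1$, $\alpha_{12}=\alpha_{21}=1$ and $\mathbf p^{\max}=(1/2,1/2)$. Let

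$$d(f)=\left(f-\tfrac12\right)\cos\frac1{f-1/2},\qquad d(\tfrac12)=0,$$

and put $n_1=1+\max\{d,0\}$, $n_2=1+\max\{-d,0\}$. The channel is continuous. The sets $\{d<0\}$ and $\{d>0\}$ each have measure $1/2$.

Where $n_2=1$, put $y=P_1/n_1\le P_1$. Then

$$R(\mathbf P,f)\le\log(1+y)+\log\left(1+\frac{P_2}{1+y}\right)=\log\left(1+\frac{P_1}{n_1}+\frac{P_2}{n_2}\right).$$

By symmetry the final bound also holds where $n_1=1$, and hence everywhere. It is concave in $\mathbf P$, so it bounds $R^*(\mathbf P,f)$ as well. By Jensen's inequality, both objectives in (2) are at most $\log2$.

Equality forces $p_1/n_1+p_2/n_2=1$ almost everywhere, and $p_i=0$ almost everywhere on $\{n_i>1\}$. That is, $\mathbf p=(\mathbf 1_{\{d<0\}},\mathbf 1_{\{d>0\}})$ almost everywhere. Any such function is discontinuous at each of the infinitely many sign changes of $d$, so it is not an allocation. However, setting this pair of indicators to zero on a small interval around $1/2$ gives feasible allocations whose values approach $\log2$. Thus $R^o=R^*=\log2$, and neither is attained. ∎
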